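\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Non-optimality of two balls \\ for the $(d+2)$nd Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes and Oudet conjectured that in every dimension $d$ the Dirichlet eigenvalue $\lambda_{d+2}$ is minimized, at fixed volume, by a disjoint union of two unequal balls. We disprove the conjecture. We show that (i) for every $d \ge 10^8$ an explicit union of two overlapping spheroids does strictly better, (ii) in these dimensions no disjoint union of balls of unequal radii minimizes any Dirichlet eigenvalue, and (iii) for all sufficiently large $d$ every minimizer of $\lambda_{d+2}$ is connected. The method is a symmetry reduction of the $d$-fold second eigenvalue of the ball. Only one mode of this cluster couples to a second, overlapping ball. A stretch along the common axis moves that mode out of resonance, and because the first-order splitting of the cluster has trace zero, the stretch costs very little in high dimension. Finally, a second-order expansion of the higher clusters shows, in every dimension $d \ge 2$, that the ball does not minimize $\lambda_k$ unless $k = 1$ or $k = d+1$. The two-ball conjecture in low dimensions, including the plane, is not decided here.
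\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:Intro}

Let $\lambda_1(\Omega) \le \lambda_2(\Omega) \le \cdots$ be the Dirichlet--Laplace eigenvalues of an open set $\Omega \subset \R^d$ of finite volume. At fixed volume, $\lambda_1$ is smallest for a ball, by the Faber--Krahn inequality, and $\lambda_2$ is smallest for two disjoint equal balls, by the Krahn--Szeg\H{o} inequality; see~\cite{Hen06}. For every $k$, Bucur~\cite{Buc12} and Mazzoleni and Pratelli~\cite{MP13} proved that $\lambda_k$ has a minimizer among quasi-open sets. The first two cases raise the question of which other eigenvalues are minimized by unions of balls.

In the plane much is known. Wolf and Keller~\cite{WK94} proved that the disk is a local minimizer of $\lambda_3$, and that the components of a disconnected minimizer must themselves minimize lower eigenvalues. The computations of Oudet~\cite{Oud04} and of Antunes and Freitas~\cite{AF12} point to the disk for $\lambda_3$ and to two unequal disks for $\lambda_4$. Berger~\cite{Ber15} proved that no union of disks minimizes $\lambda_k$ for $k \ge 5$.

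In higher dimensions, van den Berg and Iversen~\cite{BI13} bounded the number of components of a minimizer for $k \le d+1$. Antunes and Oudet~\cite{AO17}, on the basis of numerical optimization, extended the two planar conjectures to every dimension. Their Open Problem~11.4 proposes the ball as the minimizer of $\lambda_{d+1}$. To state their Open Problem~11.5, put $\nu := \tfrac d2 - 1$ and let $j_\ell$ be the first positive zero of the Bessel function $J_{\nu+\ell}$. A ball of radius $j_1$ has $d+1$ eigenvalues in $(0,1]$, and a ball of radius $j_0$ has one. Let $\Theta_d$ be the disjoint union of these two balls, so that $\lambda_{d+2}(\Theta_d) = 1$. The \emph{two-ball conjecture} asserts that $\Theta_d$ minimizes $\lambda_{d+2}$ among sets of its volume. The closest earlier result is due to Dai and Zhao~\cite{DZ26}, who proved local versions of both conjectures in every dimension. In particular, $\Theta_d$ is a local minimizer under small $C^{2,\alpha}$ deformations that keep two components.

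In this paper we show that the two-ball conjecture is false. Let $B$ be the unit ball centered at the origin, and consider the quantities
\begin{equation}\label{e:V-defn}
\vol(\Omega) := \frac{|\Omega|}{|B|}, \qquad
\V_k(\Omega) := \vol(\Omega)\,\lambda_k(\Omega)^{d/2}, \qquad
\V_k^* := \inf_\Omega \V_k(\Omega).
\end{equation}
The functional $\V_k$ is scale invariant, and its infimum is the same over bounded open, open, and quasi-open sets. We say that $\Omega$ \emph{minimizes} $\lambda_k$ if $\V_k(\Omega) = \V_k^*$. In this notation the conjecture reads $\V_{d+2}^* = j_0^d + j_1^d$.

\begin{theorem}\label{t:Main}
Let $d \ge 10^8$.
\begin{enumerate}
\item[(a)] The two-ball set $\Theta_d$ does not minimize $\lambda_{d+2}$.
\item[(b)] If a disjoint union of $q$ balls minimizes $\lambda_k$ for some $k \ge 1$, then the balls are congruent, $q \le 7$, and $k = q$ or $k = q(d+1)$.
\item[(c)] If $d$ is sufficiently large, every minimizer of $\lambda_{d+2}$ is connected.
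\end{enumerate}
\end{theorem}

\noindent For a quasi-open set, connected means that it is not the union of two disjoint quasi-open sets of positive measure.

Part (a) answers \cite[Open Problem~11.5]{AO17} in the negative, and shows that the local minimum found in~\cite{DZ26} need not be global. Part (b) is a high-dimensional counterpart of Berger's theorem: it leaves at most fourteen indices $k$ for which a union of balls could be optimal, and $d+2$ is not among them. Part (c) shows that the conjecture cannot be repaired by changing the shapes or the number of the components.

\subsection*{Proof strategy for Theorem~\ref{t:Main}}

We follow the way Osting and Viator~\cite{OV26} treat the $d$-fold Neumann eigenvalue of the cube. They use the symmetry group to reduce the perturbation of the cluster to a few scalars. The first-order splitting has trace zero, and each mode outside the cluster contributes the square of a coupling coefficient divided by a spectral gap. They also find a single symmetric deformation that destroys optimality once the dimension is large. We apply these ideas to the $d$-fold cluster $\lambda_2(B) = \cdots = \lambda_{d+1}(B)$, with the ground state of the smaller ball as the outside mode.

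The orders of magnitude are as follows. Scale the larger ball to radius $1$ and place the two centers on the $x_1$-axis at distance $D/\sqrt d$, where $D$ is a large constant. Put $\eps = e^{-D^2/8}$. The balls overlap in a fraction of their volume of order $\eps/D$, and this volume is saved. By symmetry the ground state of the smaller ball couples to only one mode of the cluster, with a coefficient $c = O(D^2\eps)$. The two modes have the same eigenvalue, so the coupling acts at first order and may cost more than was saved.

Now stretch the $x_1$-axis by a factor of about $1+\eta$. This lowers the coupled mode by an amount of order $\eta$. Since the splitting has trace zero, each of the other $d-1$ modes rises by only $O(\eta/d + \eta^2)$. The coupling then acts at second order, and the balance is
\[
\underbrace{\eta/d + \eta^2}_{\text{stretch}} \;+\; \underbrace{c^2/\eta}_{\text{coupling}}
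\qquad\text{against}\qquad
\underbrace{\eps/D}_{\text{overlap}} .
\]
The overlap wins if $\eta$ is a large multiple of $D^5\eps$ and $d$ is much larger than $D^6$. We carry this out with $D = 16$.

\begin{theorem}[An explicit competitor]\label{t:Competitor}
Let $d \ge 10^8$, and set
\begin{equation}\label{e:parameters}
\eps := e^{-32}, \qquad \eta := 2\cdot 10^5\,\eps, \qquad \tau := \frac{\eps}{25}, \qquad
L := \frac{16}{\sqrt d}, \qquad R := \frac{j_0}{j_1}\Bigl(1 - \frac{2\tau}{d}\Bigr)^{-1/2}.
\end{equation}
Let $B'$ be the ball of radius $R$ centered at $Le_1$, and let $\Omega_d$ be the image of $B \cup B'$ under the map that multiplies $x_1$ by $(1-2\eta)^{-1/2}$. Then
\[
\V_{d+2}(\Omega_d) \;\le\; \bigl(1 - 10^{-17}\bigr)\bigl(j_0^d + j_1^d\bigr).
\]
\end{theorem}

\noindent The proof is given in Section~\ref{s:Overlap}. The relative gain is small, but it does not tend to zero as $d \to \infty$. Together with Luttinger's inequality for the heat trace, this uniformity yields part (c).

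Two ingredients have precedents in other problems. Slightly overlapping balls appear in the study of $\lambda_2$ under a perimeter constraint; see~\cite[\S 4.4]{BBH09} and~\cite{BI13}. The principle that an exponentially small overlap can outweigh the second-order cost of orthogonality was used by Gontier, Lewin, and Nazar~\cite{GLN21} for orthonormal systems, and by Frank, Gontier, and Lewin~\cite{FGL21} for Lieb--Thirring inequalities.

For part (b) we must also know which eigenvalues a single ball can minimize. The following statement holds in every dimension; for $d = 2$ it is due to Berger~\cite{Ber15}.

\begin{theorem}[Higher eigenvalues of the ball]\label{t:Ball}
Let $d \ge 2$ and $k \notin \{1, d+1\}$. Then the ball does not minimize $\lambda_k$.
\end{theorem}

\noindent The proof, in Section~\ref{s:Ball}, uses a deformation along which the cluster stays unsplit through second order, as in~\cite[\S 7]{OV26}, so that only the trace of the second variation matters. Such traces were computed by Dai and Zhao~\cite{DZ26} for the cluster $\lambda_2(B)$, and by Baur~\cite{Bau26} for eigenvalue sums in dimensions two and three.

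\begin{remark}[The range of dimensions]\label{r:range}
The threshold $10^8$ comes from estimates chosen to be checkable by hand, and is not optimized. We do not know the first dimension in which the conjecture fails, and our construction says nothing about $\lambda_4$ in the plane. We do not identify the minimizer of $\lambda_{d+2}$, and the conditions in part (b) are only claimed to be necessary.
\end{remark}

\subsection*{Outline}
Section~\ref{s:Modes} describes the low modes of the ball and computes the effect of a stretch on them. Section~\ref{s:Overlap} estimates the overlap and the coupling of two balls and proves Theorem~\ref{t:Competitor}. Section~\ref{s:Ball} proves Theorem~\ref{t:Ball}. Section~\ref{s:Completion} deduces Theorem~\ref{t:Main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetry-adapted modes of the ball}\label{s:Modes}

Functions in $H^1_0(\Omega)$ are extended by zero. We use the inner product $\langle f, g\rangle := |B|^{-1}\int_{\R^d} fg\,dx$ and its norm $\|\cdot\|$. We write $x = r\theta$ with $\theta \in \mathbb S^{d-1}$, denote the mean over $\mathbb S^{d-1}$ by $\E$, and let $\Hh_\ell$ be the space of spherical harmonics of degree $\ell$. Standard facts about Bessel functions are taken from~\cite{Wat44}.

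\subsection{Eigenfunctions and elementary bounds}\label{ss:Eigenfunctions}

The ball $B$ has an orthonormal basis of eigenfunctions $\phi(r)Y(\theta)$ with eigenvalues $\kappa^2$. Here $Y \in \Hh_\ell$ with $\E Y^2 = 1$, the number $\kappa$ is a positive zero of $J_{\nu+\ell}$, and $\phi$ is a positive multiple of $r^{-\nu}J_{\nu+\ell}(\kappa r)$. The normalization $d\int_0^1\phi^2 r^{d-1}dr = 1$ and the identity $\int_0^1 J_{\nu+\ell}(\kappa r)^2\, r\,dr = \tfrac12 J_{\nu+\ell}'(\kappa)^2$ give
\begin{equation}\label{e:Rellich}
\phi'(1)^2 = \frac{2\kappa^2}{d}.
\end{equation}
Let $\phi_\ell$ be the profile with $\kappa = j_\ell$. The first $d+1$ eigenfunctions are
\[
u_0 := \phi_0(r), \qquad u_i := \sqrt d\,\phi_1(r)\,\theta_i \quad (1 \le i \le d),
\]
with eigenvalues $j_0^2$ and $j_1^2$ respectively.

\begin{lemma}\label{l:elementary}
Let $d \ge 2$.
\begin{enumerate}
\item[(i)] For $\ell = 0, 1$ we have $j_{\ell+1}^2 \le (1 + \tfrac4d)\,j_\ell^2$, and hence $j_{\ell+1}^d \le e^2 j_\ell^d$.
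\item[(ii)] If $d \ge 8$, then $j_0^2 \le (1 - \tfrac1d)\,j_1^2$.
\item[(iii)] For $i = 0, 1$ and $0 < r = |x| \le 1$,
\[
|u_i(x)| \;\le\; j_1\sqrt{2/d}\;\max\{1, \sqrt d\,|x_1|\}\; r^{-d/2}\log(1/r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the Payne--P\'olya--Weinberger inequality $\lambda_2 \le (1 + \tfrac4n)\lambda_1$ for domains in $\R^n$~\cite{PPW56, Tho69} to the unit balls of dimensions $n = d$ and $n = d+2$.

(ii) Since $r \le 1$,
\[
j_1^2 = d\int_0^1\bigl(\phi_1'^2 + (d-1)r^{-2}\phi_1^2\bigr)r^{d-1}dr \;\ge\; j_0^2 + d - 1 .
\]
The trial function $1 - r^2$ gives $j_0^2 \le d(d+4)/2$, which is at most $(d-1)^2$ for $d \ge 8$. Thus $j_1^2/j_0^2 \ge 1 + \tfrac{1}{d-1}$.

(iii) The function $w(t) := J_{\nu+\ell}(j_\ell e^t)$ is positive and bounded on $t < 0$, vanishes at $0$, and solves $w'' = \bigl((\nu+\ell)^2 - j_\ell^2e^{2t}\bigr)w$. It is therefore convex on a possibly empty half-line $(-\infty, t_0)$ and concave on $(t_0, 0)$. On the first interval $w' \ge 0$, because $w$ is bounded. On the second, $w' \ge w'(0)$. Hence $w(t) \le |w'(0)|\,|t|$, which means that $\phi_\ell(r) \le |\phi_\ell'(1)|\,r^{-\nu}\log(1/r)$. Now use~\eqref{e:Rellich}, $j_0 < j_1$, and $\theta_1 = x_1/r$.
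\end{proof}

\subsection{The axial stretch in closed form}\label{ss:Stretch}

For $|\eta| \le \tfrac14$ let $S_\eta := \mathrm{diag}\bigl((1-2\eta)^{-1/2}, 1, \ldots, 1\bigr)$. On $H^1(\R^d)$ define the quadratic forms
\begin{equation}\label{e:forms}
Q(f) := \frac{d}{2j_1^2}\|\nabla f\|^2 - \frac d2\|f\|^2, \qquad
K(f) := \frac{d}{j_1^2}\|\partial_1 f\|^2 - \frac{d}{d+2}\|f\|^2, \qquad
Q_\eta := Q - \eta K .
\end{equation}
The associated bilinear forms are denoted by the same letters. They are invariant under each reflection $x_i \mapsto -x_i$.

\begin{proposition}[The stretch]\label{p:stretch}
Let $d \ge 2$ and $|\eta| \le \tfrac14$.
\begin{enumerate}
\item[(i)] If $\Omega$ is a bounded open set and $Q_\eta \le 0$ on a $k$-dimensional subspace of $H^1_0(\Omega)$, then
\[
\V_k(S_\eta\Omega) \;\le\; j_1^d\,\vol(\Omega)\,\exp\Bigl(\frac{2\eta}{d+2} + 2\eta^2\Bigr).
\]
\item[(ii)] The forms $Q$ and $K$ are diagonal on $u_0, \ldots, u_d$, with
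\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
f & d\,j_1^{-2}\,\|\partial_1 f\|^2 & Q(f) & K(f) \\ \hline
u_0 & j_0^2/j_1^2 & -\tfrac d2\bigl(1 - j_0^2/j_1^2\bigr) & j_0^2/j_1^2 - \tfrac{d}{d+2} \\
u_1 & \tfrac{3d}{d+2} & 0 & \tfrac{2d}{d+2} \\
u_i \ (i \ge 2) & \tfrac{d}{d+2} & 0 & 0
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Rayleigh quotient of $f \circ S_\eta^{-1}$ is $\bigl(\|\nabla f\|^2 - 2\eta\|\partial_1 f\|^2\bigr)/\|f\|^2$. It is at most $j_1^2\bigl(1 - \tfrac{2\eta}{d+2}\bigr)$ exactly when $Q_\eta(f) \le 0$. By the min-max principle,
\[
\V_k(S_\eta\Omega) \le j_1^d\,\vol(\Omega)\,(1-2\eta)^{-1/2}\Bigl(1 - \frac{2\eta}{d+2}\Bigr)^{d/2}.
\]
The claim follows from $z \le -\log(1-z) \le z + z^2$ for $|z| \le \tfrac12$.

(ii) For $i \ge 1$ the function $u_i$ is odd in $x_i$, and the other $d$ functions are even in $x_i$. This gives diagonality. The entries for $u_0$ follow from radial symmetry. For $i \ge 1$ the Fourier transform of $u_i$ is a radial function times $\xi_i/|\xi|$, so by Plancherel's theorem
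\[
\frac{\|\partial_1u_i\|^2}{\|\nabla u_i\|^2} = \frac{\E[\theta_1^2\theta_i^2]}{\E[\theta_i^2]} = \frac{1 + 2\delta_{1i}}{d+2}. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two overlapping balls}\label{s:Overlap}

Throughout this section $d \ge 10^8$, and the parameters are those of~\eqref{e:parameters}. We record that
\begin{equation}\label{e:sizes}
1.2\cdot10^{-14} < \eps < 1.3\cdot10^{-14}, \qquad \eta < 2.6\cdot10^{-9}, \qquad L \le 0.0016 .
\end{equation}
Lemma~\ref{l:elementary}(i)--(ii) and $2\tau < 1$ give
\begin{equation}\label{e:R-bounds}
1 < R^{-2} \le 1 + \frac4d, \qquad\text{so that}\qquad \gamma := \frac d2\,(1 - R^2) \in [0, 2].
\end{equation}
The normalized ground state of $B'$ is $v(x) := R^{-d/2}\phi_0(|x - Le_1|/R)$, with eigenvalue $j_0^2/R^2 = j_1^2(1 - 2\tau/d)$. Since $v$ is radial about its center,
\begin{equation}\label{e:v-entries}
d\,j_1^{-2}\|\partial_1v\|^2 = 1 - \frac{2\tau}{d}, \qquad Q(v) = -\tau, \qquad K(v) = \frac{2}{d+2} - \frac{2\tau}{d} > 0 .
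\end{equation}

\subsection{The volume of the overlap}\label{ss:Lens}

\begin{lemma}\label{l:lens}
We have $\vol(B \cap B') \ge 0.098\,\eps R^d$.
\end{lemma}

\begin{proof}
Let $X$ be uniformly distributed in $B$ and put $Z := \sqrt d\,X_1$. Since $R < 1$, the set $B \cap B'$ contains the intersection of two balls of radius $R$ with centers at distance $L$. This intersection consists of two congruent caps, so
\[
\vol(B \cap B') \ge 2R^d\;\mathbb P(Z > z_0), \qquad z_0 := 8/R \in [8,\ 8 + 10^{-6}].
\]
The density of $Z$ is $c_d\,(1 - z^2/d)^{(d-1)/2}$, where
\[
c_d = \frac{\Gamma(\frac d2 + 1)}{\sqrt{\pi d}\;\Gamma(\frac{d+1}{2})} \ge \frac{1}{\sqrt{2\pi}}
\]
by the log-convexity of $\Gamma$. For $|z| \le 10$ the density is therefore at least $(2\pi)^{-1/2}e^{-z^2/2 - z^4/(2d)} \ge 0.3988\,e^{-z^2/2}$. By the standard lower bound for the Gaussian tail,
\[
\int_{z_0}^{10}e^{-z^2/2}\,dz \;\ge\; \frac{z_0}{1 + z_0^2}\,e^{-z_0^2/2} - e^{-50} \;\ge\; 0.123\,\eps,
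\]
because $\tfrac{8}{65} > 0.12307$ and $e^{-z_0^2/2} \ge (1 - 10^{-5})\eps$. Finally, $2\cdot0.3988\cdot0.123 > 0.098$.
\end{proof}

\subsection{The coupling coefficients}\label{ss:Coupling}

The function $v$ is even in $x_2, \ldots, x_d$, so it couples only to $u_0$ and $u_1$. We estimate these two couplings in terms of the variable $y := \sqrt d\,\theta_1$ on the sphere. Its odd moments vanish, and
\[
\E\,y^{2n} = \frac{(2n-1)!!\;d^n}{d(d+2)\cdots(d+2n-2)} \le (2n-1)!! .
\]
Hence
\begin{equation}\label{e:subgaussian}
\E\,e^{ty} \le e^{t^2/2} \qquad (t \in \R).
\end{equation}
The terms that carry a factor $\eta$ or $\tau$ need only the following rough bound.

\begin{lemma}[Bulk terms]\label{l:bulk}
For $i = 0, 1$ we have $|\langle u_i, v\rangle| \le 1.5\cdot10^{-5}$ and $|K(u_i, v)| \le 4.5\cdot10^{-5}$.
\end{lemma}

\begin{proof}
The polynomials $1$, $y$, $y^2 - 1$ are orthogonal on the sphere, with mean squares $1$, $1$, and $\tfrac{2d-2}{d+2} \ge 1$. By the Cauchy--Schwarz inequality, a polynomial $p$ of degree at most two satisfies, for $y \ge 8$,
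\[
p(y)^2 \le \bigl(1 + y^2 + (y^2-1)^2\bigr)\,\E p^2 \le y^4\,\E p^2 \le 8^4e^{8(y-8)}\,\E p^2 .
\]
By~\eqref{e:subgaussian}, $\E[p^2\,\mathbf 1_{y > 8}] \le 8^4e^{-32}\,\E p^2$.

Let $f$ be one of $u_0$, $u_1$, $\partial_1u_0$, $\partial_1u_1$. On each sphere centered at the origin, $f$ is a polynomial in $y$ of degree at most two. At a point of $B$ with $x_1 > L/2$ we have $y > 8$. Integrating in $r$ gives
\[
\|f\,\mathbf 1_{x_1 > L/2}\| \le 64\,e^{-16}\|f\| .
\]
The same argument about the center of $B'$ gives $\|g\,\mathbf 1_{x_1 < L/2}\| \le 64\,e^{-16}\|g\|$ for $g \in \{v, \partial_1v\}$. Splitting the integral at $x_1 = L/2$, we obtain
\[
|\langle f, g\rangle| \le 128\,e^{-16}\,\|f\|\,\|g\| \le 1.5\cdot10^{-5}\,\|f\|\,\|g\| .
\]
This proves the first bound. By Proposition~\ref{p:stretch}(ii) and~\eqref{e:v-entries}, $d\,j_1^{-2}\|\partial_1u_i\|\,\|\partial_1v\| \le \sqrt3$. The second bound follows, since $\sqrt3 + 1 < 3$.
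\end{proof}

The main term is a boundary integral, and here we need the full power of $\eps$.

\begin{lemma}[Boundary term]\label{l:boundary}
For $i = 0, 1$,
\[
\beta_i := \frac{d}{2j_1^2\,|B|}\int_{\partial B'}|u_i|\,|\partial_nv|\,dS \;\le\; 110\,\eps .
\]
\end{lemma}

\begin{proof}
Parameterize $\partial B'$ by $x = Le_1 - R\theta$, and keep the notation $y = \sqrt d\,\theta_1$. Put $r := |x|$ and $s := \tfrac d2(1 - r^2)$. From $r^2 = L^2 + R^2 - 2LR\theta_1$ we get
\begin{equation}\label{e:s-formula}
s = \gamma - 128 + 16Ry, \qquad \sqrt d\,x_1 = 16 - Ry = 8 + \frac{\gamma - s}{16}.
\end{equation}
The function $u_i$ vanishes where $s \le 0$. The area of $\partial B'$ is $dR^{d-1}|B|$. By~\eqref{e:Rellich} and $j_0/R \le j_1$, we have $|\partial_nv| \le j_1\sqrt{2/d}\,R^{-d/2}$. Lemma~\ref{l:elementary}(iii) now gives
\begin{equation}\label{e:beta-bound}
\beta_i \le R^{\nu}\;\E\Bigl[\mathbf 1_{s > 0}\;\max\{1, \sqrt d\,|x_1|\}\; r^{-d/2}\; d\log(1/r)\Bigr].
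\end{equation}

We bound the factors on the set $s > 0$. By~\eqref{e:sizes} and~\eqref{e:R-bounds}, $r^2 \ge R^2 - 2L > 1/1.004$. Therefore
\[
d\log(1/r) \le \frac d2\cdot\frac{1 - r^2}{r^2} \le 1.004\,s, \qquad r^{-d/2} \le e^{0.502s}.
\]
By~\eqref{e:s-formula}, $\max\{1, \sqrt d\,|x_1|\} \le 8.125 + \tfrac{s}{16} \le 8.125\,e^{0.008s}$. Also $s \le \tfrac{20}{e}\,e^{0.05s}$. Since $8.125\cdot1.004\cdot\tfrac{20}{e} < 61$, the integrand in~\eqref{e:beta-bound} is at most $61\,e^{0.56s}$.

By~\eqref{e:subgaussian}, \eqref{e:s-formula}, and $R < 1$,
\[
\E\,e^{0.56s} \le \exp\bigl(0.56\gamma - 128\cdot0.56 + 128\cdot0.56^2\bigr) = \eps\,\exp(0.56\gamma + 0.4608).
\]
Moreover $R^\nu = (1 - 2\gamma/d)^{\nu/2} \le \exp(-\gamma/2 + \gamma/d)$. As $\gamma \le 2$, we conclude that $\beta_i \le 61\,e^{0.581}\eps < 110\,\eps$.
\end{proof}

\begin{proposition}\label{p:coupling}
For $i = 0, 1$ we have $|Q_\eta(u_i, v)| \le 120\,\eps$.
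\end{proposition}

\begin{proof}
The function $u_i$ is Lipschitz on $\R^d$, and $v$ is smooth on $\overline{B'}$. Green's formula on $B'$ gives
\[
Q_\eta(u_i, v) = \frac{d}{2j_1^2\,|B|}\int_{\partial B'}u_i\,\partial_nv\,dS \;-\; \tau\,\langle u_i, v\rangle \;-\; \eta\,K(u_i, v).
\]
By Lemmas~\ref{l:bulk} and~\ref{l:boundary}, the three terms are bounded in absolute value by $110\,\eps$, $\eps$, and $9\,\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Competitor}}\label{ss:Competitor}

\begin{proof}[Proof of Theorem~\ref{t:Competitor}]
The $d+2$ functions $u_0, \ldots, u_d, v$ belong to $H^1_0(B \cup B')$. We show that they are linearly independent and that $Q_\eta \le 0$ on their span.

\emph{The axisymmetric block.} By Proposition~\ref{p:stretch}(ii), Lemma~\ref{l:elementary}(ii), and~\eqref{e:v-entries},
\[
Q_\eta(u_0) \le -\tfrac12 + \eta \le -\tfrac13, \qquad Q_\eta(u_1) \le -1.99\,\eta, \qquad Q_\eta(u_0, u_1) = 0, \qquad Q_\eta(v) \le -\tau .
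\]
Let $c := 120\,\eps$. By Proposition~\ref{p:coupling}, for real $a_0, a_1, b$,
\[
Q_\eta(a_0u_0 + a_1u_1 + bv) \;\le\; -\tfrac13a_0^2 - 1.99\,\eta\,a_1^2 - \tau b^2 + 2c\,|b|\,\bigl(|a_0| + |a_1|\bigr).
\]
Completing the squares in $|a_0|$ and $|a_1|$ shows that the right side is negative for $(a_0, a_1, b) \ne 0$, because
\[
3c^2 + \frac{c^2}{1.99\,\eta} = 43200\,\eps^2 + \frac{14400}{398000}\,\eps \;<\; 0.037\,\eps \;<\; \tau .
\]
In particular $u_0$, $u_1$, $v$ are linearly independent.

\emph{The transverse block.} For $i \ge 2$ the function $u_i$ is odd in $x_i$, and the other $d+1$ functions are even in $x_i$. So $u_i$ is orthogonal to all of them, both in $L^2$ and for $Q_\eta$. Also $Q_\eta(u_i) = 0$. The span therefore has dimension $d+2$, and $Q_\eta \le 0$ on it. By Proposition~\ref{p:stretch}(i),
\begin{equation}\label{e:cost}
\V_{d+2}(\Omega_d) \le j_1^d\,\vol(B \cup B')\,e^{0.0051\eps},
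\end{equation}
since $\tfrac{2\eta}{d+2} + 2\eta^2 \le 4\cdot10^5\,\eps\,(10^{-8} + 2.6\cdot10^{-9}) < 0.0051\,\eps$.

\emph{The volume.} Let $\omega := (j_0/j_1)^d$. Bernoulli's inequality gives $R^d \le \omega/(1-\tau)$. By Lemma~\ref{l:lens},
\[
\vol(B \cup B') \le 1 + \omega\,\frac{1 - 0.098\,\eps}{1 - 0.04\,\eps} \le 1 + \omega - 0.058\,\eps\,\omega .
\]
Lemma~\ref{l:elementary}(i) gives $\omega/(1+\omega) \ge 1/(1+e^2) > 0.119$. Hence $\vol(B \cup B') \le (1+\omega)\,e^{-0.0069\eps}$. Substituting into~\eqref{e:cost} and using~\eqref{e:sizes}, we obtain
\[
\V_{d+2}(\Omega_d) \le e^{-0.0018\eps}\,\bigl(j_0^d + j_1^d\bigr) \le \bigl(1 - 10^{-17}\bigr)\bigl(j_0^d + j_1^d\bigr). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The higher clusters of the ball}\label{s:Ball}

In this section $d \ge 2$ is arbitrary. Fix $k$, write $\lambda_k(B) = \kappa^2$, and put
\[
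b_n := J_{\nu+n}(\kappa) \qquad (n \ge 0).
\]
Since $\nu$ is rational, no two of the functions $J_{\nu+n}$ have a common positive zero. This is Bourget's hypothesis, a consequence of Siegel's theorem~\cite{Sie29}; see~\cite[\S 15.28]{Wat44}. Thus $b_\ell = 0$ for exactly one $\ell$, and the eigenspace of $\kappa^2$ is $W = \{\phi(r)Y(\theta) : Y \in \Hh_\ell\}$. We call $\ell$ the degree of the cluster.

\subsection{Clusters of degree at least two}\label{ss:Puncture}

These eigenfunctions vanish to second order at the origin, so a small hole there saves more than it costs.

\begin{lemma}\label{l:puncture}
If $\ell \ge 2$, then $\V_k(B \setminus \delta\overline B) < \V_k(B)$ for all small $\delta > 0$.
\end{lemma}

\begin{proof}
Let $P(f) := \|\nabla f\|^2 - \kappa^2\|f\|^2$, and let $k_0$ be the number of eigenvalues of $B$ below $\kappa^2$, so that $k \le k_0 + \dim W$. Since $d \ge 2$, the space $C_c^\infty(B \setminus \{0\})$ is dense in $H^1_0(B)$. It therefore contains a $k_0$-dimensional subspace $N$ on which $P$ is negative definite. As $P$ vanishes on $W$, we have $N \cap W = \{0\}$.

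Let $0 \le \chi \le 1$ be a smooth function that vanishes near $\delta\overline B$, equals $1$ outside $2\delta B$, and satisfies $|\nabla\chi| \le 2/\delta$. Let $f \in W$ and $g \in N$, and let $C$ denote constants independent of $f$, $g$, and $\delta$. Since $|f(x)| \le C|x|^2\|f\|$, the eigenvalue equation gives
\[
P(\chi f) = \|f\,\nabla\chi\|^2 \le C\delta^{d+2}\|f\|^2 .
\]
For small $\delta$ we have $\chi = 1$ near the support of every $g \in N$, so $P(\chi f, g) = P(f, g) = 0$. Also $\|f\| \le C\|g + \chi f\|$ for small $\delta$, because $N \cap W = \{0\}$ and $\chi f \to f$ in $L^2$. Hence $N + \chi W$ has dimension $k_0 + \dim W$, and $P \le C\delta^{d+2}\|\cdot\|^2$ on it. By the min-max principle,
\[
\V_k(B \setminus \delta\overline B) \le (1 - \delta^d)\bigl(\kappa^2 + C\delta^{d+2}\bigr)^{d/2},
\]
which is less than $\kappa^d$ for small $\delta$.
\end{proof}

\subsection{Cluster expansion in degrees zero and one}\label{ss:Expansion}

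For $n \ne \ell$ and $Y \in \Hh_n$, the function $b_n^{-1}r^{-\nu}J_{\nu+n}(\kappa r)\,Y(\theta)$ solves $-\Delta w = \kappa^2w$ in $B$ with boundary value $Y$. By the Bessel recurrences, its normal derivative is $TY := t_nY$, where
\begin{equation}\label{e:DtN}
t_n \;=\; n - \kappa\,\frac{b_{n+1}}{b_n} \;=\; -(n+d-2) + \kappa\,\frac{b_{n-1}}{b_n} \qquad (n \ge 2).
\end{equation}
We extend $T$ by linearity.

\begin{lemma}[Unsplit cluster expansion]\label{l:cluster}
Let $\ell \in \{0, 1\}$ and $n \ge 3$. There is a smooth family of domains $B_t$ with $B_0 = B$ such that
\[
\vol(B_t) = 1 + O(t^3), \qquad \lambda_k(B_t) = \kappa^2\bigl(1 + 2A_nt^2\bigr) + O(t^3),
\]
where
\begin{equation}\label{e:An}
A_n = \begin{cases}
1 - n + \kappa\,\dfrac{b_{n-1}}{b_n}, & \ell = 0, \\[10pt]
\dfrac{\kappa}{2n+d-2}\Bigl[(n+d-2)\,\dfrac{b_n}{b_{n+1}} - n\,\dfrac{b_n}{b_{n-1}}\Bigr], & \ell = 1.
\end{cases}
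\end{equation}
\end{lemma}

\begin{proof}
Fix $h \in \Hh_n$ with $\E h^2 = 1$. Let $g = -\tfrac{d-1}{2} + g_2$, with $g_2 \in \Hh_2$ to be chosen, and set
\[
B_t := \{r\theta : 0 \le r < 1 + t\,h(\theta) + t^2g(\theta)\}.
\]
Then $\vol(B_t) = \E(1 + th + t^2g)^d = 1 + O(t^3)$.

\emph{The branches.} Pull the eigenvalue problem back to $B$ by smooth diffeomorphisms that are polynomial in $t$. By the Rellich--Kato theorem~\cite[Ch.~VII]{Kat95}, the cluster consists of $\dim W$ analytic branches $\kappa^2 + t\lambda^{(1)} + t^2\lambda^{(2)} + O(t^3)$ with analytic eigenfunctions. For each small $t$, the value $\lambda_k(B_t)$ lies on one of these branches. By elliptic regularity the eigenfunctions are smooth in $(t, x)$ up to the boundary, so we may expand them at a fixed point as $u + tu^{(1)} + t^2u^{(2)} + O(t^3)$; see~\cite[Ch.~5]{HP18}. Here $u = \phi Y$ with $Y \in \Hh_\ell$ and $\E Y^2 = 1$. Comparing powers of $t$ in the equation and in the boundary condition gives
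\begin{align*}
(-\Delta - \kappa^2)u^{(1)} &= \lambda^{(1)}u, & u^{(1)}|_{\partial B} &= -h\,\partial_ru, \\
(-\Delta - \kappa^2)u^{(2)} &= \lambda^{(1)}u^{(1)} + \lambda^{(2)}u, & u^{(2)}|_{\partial B} &= -h\,\partial_ru^{(1)} + \bigl(\tfrac{d-1}{2}h^2 - g\bigr)\partial_ru,
\end{align*}
where we used $\partial_r^2u = -(d-1)\partial_ru$ on $\partial B$. For $w$ smooth on $\overline B$, Green's formula reads
\[
\langle(-\Delta - \kappa^2)w, u\rangle = d\,\phi'(1)\,\E\bigl[w|_{\partial B}\,Y\bigr].
\]

\emph{First order.} Since $n > 2\ell$, the harmonic $h$ is orthogonal to every product of two elements of $\Hh_\ell$. Hence $\lambda^{(1)} = 0$, and $hY$ has no component in $\Hh_\ell$. The first system then determines $u^{(1)}$ up to an element of $W$, so on $\partial B$
\[
\partial_ru^{(1)} = -\phi'(1)\,T(hY) + \widetilde Y \qquad\text{for some } \widetilde Y \in \Hh_\ell .
\]

\emph{Second order.} Since $\E[hY\widetilde Y] = 0$, Green's formula and~\eqref{e:Rellich} give
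\[
\lambda^{(2)} = 2\kappa^2\bigl(G(Y) - \E[g_2Y^2]\bigr), \qquad
G(Y) := \E\bigl[hY\,T(hY) + \tfrac{d-1}{2}(h^2 + 1)\,Y^2\bigr].
\]
If $\ell = 0$, take $g_2 = 0$. Then $G(\pm1) = t_n + d - 1$, which equals $A_n$ by~\eqref{e:DtN}.

Let $\ell = 1$. For $Y = \sqrt d\;a\cdot\theta$ and $g_2 = \theta^TM\theta$, with $M$ symmetric and traceless, we have $\E[g_2Y^2] = \tfrac{2}{d+2}\,a^TMa$. We can therefore choose $g_2$ to cancel the traceless part of the quadratic form $G$ on $\Hh_1$. Then every branch has the same coefficient $\lambda^{(2)} = 2\kappa^2\cdot\tfrac1d\operatorname{tr}G$, and
\[
\tfrac1d\operatorname{tr}G = d - 1 + \sum_{i=1}^d\E\bigl[h\theta_i\,T(h\theta_i)\bigr].
\]
Regard $h$ as a homogeneous harmonic polynomial. Then $h\theta_i \in \Hh_{n-1}\oplus\Hh_{n+1}$, and its component in $\Hh_{n-1}$ is $\partial_ih/(2n+d-2)$. Since $\E|\nabla h|^2 = n(2n+d-2)$ and $\sum_i\E[h^2\theta_i^2] = 1$,
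\[
\tfrac1d\operatorname{tr}G = d - 1 + \frac{n\,t_{n-1} + (n+d-2)\,t_{n+1}}{2n+d-2}.
\]
(For $\kappa = j_1$ this is the coefficient found in~\cite{DZ26}.) Insert the first expression in~\eqref{e:DtN} for $t_{n-1}$ and the second for $t_{n+1}$. The terms without $\kappa$ cancel, because
\[
(d-1)(2n+d-2) + n(n-1) - (n+d-2)(n+d-1) = 0,
\]
and what remains is~\eqref{e:An}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Ball}}\label{ss:Ball-proof}

\begin{proof}[Proof of Theorem~\ref{t:Ball}]
Let $k \notin \{1, d+1\}$. By Lemma~\ref{l:puncture} we may assume that $\ell \in \{0, 1\}$.

\emph{Case $\kappa > j_\ell$.} We first show that the nonzero numbers $b_{\ell+1}, b_{\ell+2}, \ldots$ do not all have the same sign. By interlacing, $j_{m+1}$ lies strictly between the first two positive zeros of $J_{\nu+m}$, for every $m$. In particular $j_{\ell+1} < \kappa$. Let $m \ge \ell+1$ be the largest index with $j_m < \kappa$. Then $j_m < \kappa < j_{m+1}$, and so $b_m < 0 < b_{m+1}$.

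Let $p \ge \ell+1$ be the first index with $b_pb_{p+1} < 0$. Since $b_\ell = 0$, the three-term recurrence gives $\kappa\,b_{\ell+2} = 2(\nu+\ell+1)\,b_{\ell+1}$, and therefore $p \ge \ell+2$. If $\ell = 0$, take $n = p+1$, so that $b_{n-1}/b_n < 0$. If $\ell = 1$, take $n = p$, so that $b_n/b_{n+1} < 0 < b_n/b_{n-1}$. In both cases $n \ge 3$, and $A_n < 0$ by~\eqref{e:An}. Lemma~\ref{l:cluster} gives $\V_k(B_t) < \V_k(B)$ for small $t \ne 0$.

\emph{Case $\kappa = j_\ell$.} Here $\ell = 1$ and $2 \le k \le d$. For small $\eta < 0$, Proposition~\ref{p:stretch}(ii) shows that $Q_\eta \le 0$ on the $d$-dimensional span of $u_0, u_2, \ldots, u_d$. By Proposition~\ref{p:stretch}(i),
\[
\V_k(S_\eta B) \le \V_d(S_\eta B) \le j_1^d\exp\Bigl(\frac{2\eta}{d+2} + 2\eta^2\Bigr) < j_1^d = \V_k(B). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:Main}}\label{s:Completion}

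For part (c) we need a lower bound on $\V_k^*$. It comes from Luttinger's inequality~\cite{Lut73, BLL74}: if $\Omega$ is a bounded open set with $|\Omega| = |B|$, then
\begin{equation}\label{e:Luttinger}
\sum_{k \ge 1}e^{-t\lambda_k(\Omega)} \le \sum_{k \ge 1}e^{-t\lambda_k(B)} \qquad (t > 0).
\end{equation}

\begin{lemma}\label{l:heat}
As $d \to \infty$, we have $\V_k^* \ge (1 - o(1))\,j_1^d$ uniformly for $k \ge d/2$.
\end{lemma}

\begin{proof}
Let $d \ge 3$, and let $\kappa_{\ell,p}$ be the $p$th positive zero of $J_{\nu+\ell}$. The radial operator of degree $\ell$ exceeds that of degree $0$ by the potential $\ell(\ell+d-2)/r^2 \ge \ell(d-1)$. Hence $\kappa_{\ell,p}^2 \ge \kappa_{0,p}^2 + \ell(d-1)$. Since $\nu \ge \tfrac12$, consecutive zeros of $J_\nu$ are at least $\pi$ apart. Also $2\pi j_0 > 2\pi\nu \ge d-1$. It follows that
\[
\kappa_{\ell,p}^2 \ge j_0^2 + (d-1)(\ell + p - 1).
\]
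Take $t := (\log d)/(d-1)$. Using $\dim\Hh_\ell \le \binom{d+\ell-1}{\ell}$, we get
\[
\sum_{k \ge 1}e^{-t\lambda_k(B)} \le e^{-tj_0^2}\sum_{\ell \ge 0}\binom{d+\ell-1}{\ell}d^{-\ell}\;\sum_{p \ge 1}d^{1-p}
= e^{-tj_0^2}\Bigl(1 - \frac1d\Bigr)^{-d-1} \le 8\,e^{-tj_0^2}.
\]
If $|\Omega| = |B|$, then~\eqref{e:Luttinger} gives $k\,e^{-t\lambda_k(\Omega)} \le 8\,e^{-tj_0^2}$. For $k \ge d/2$ this means
\[
\lambda_k(\Omega) \ge j_0^2 + (d-1)\Bigl(1 - \frac{\log 16}{\log d}\Bigr) = j_0^2\Bigl(1 + \frac{4 + o(1)}{d}\Bigr),
\]
because $j_0 = (1 + o(1))\,d/2$. Thus $\V_k^* \ge (e^2 - o(1))\,j_0^d$, and Lemma~\ref{l:elementary}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
We first recall the splitting argument of Wolf and Keller~\cite{WK94}. By scaling, $\V_k^*$ is the infimum of $\vol(\Omega)$ over sets with $\lambda_k(\Omega) \le 1$. Taking disjoint unions of bounded sets gives
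\begin{equation}\label{e:subadditive}
\V_{k+k'}^* \le \V_k^* + \V_{k'}^* .
\end{equation}
Suppose that $\Omega$ minimizes $\lambda_k$, is scaled so that $\lambda_k(\Omega) = 1$, and is a disjoint union of open or quasi-open sets $U_i$ of positive measure. Its spectrum is the union of the spectra of the $U_i$. So we can write $k = \sum_ik_i$, where $U_i$ has at least $k_i$ eigenvalues in $(0, 1]$. Every $k_i$ is positive, since otherwise deleting $U_i$ would decrease $\V_k$. In particular there are finitely many pieces, and
\[
\V_k^* = \sum_i\vol(U_i) \ge \sum_i\V_{k_i}(U_i) \ge \sum_i\V_{k_i}^* \ge \V_k^* .
\]
Equality holds throughout, so $U_i$ minimizes $\lambda_{k_i}$ and $\lambda_{k_i}(U_i) = 1$. By~\eqref{e:subadditive} again, every nonempty set $I$ of indices satisfies
\begin{equation}\label{e:subfamily}
\V_{k_I}^* = \sum_{i \in I}\vol(U_i), \qquad\text{where } k_I := \sum_{i \in I}k_i .
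\end{equation}

\emph{Part (a).} We have $\V_{d+2}(\Theta_d) = j_0^d + j_1^d$, and this exceeds $\V_{d+2}(\Omega_d)$ by Theorem~\ref{t:Competitor}.

\emph{Part (b).} Let the $U_i$ be balls. By Theorem~\ref{t:Ball}, each has either $k_i = 1$ and radius $j_0$, or $k_i = d+1$ and radius $j_1$. If both kinds occurred, \eqref{e:subfamily} would give $\V_{d+2}^* = j_0^d + j_1^d$, contrary to part (a). So the balls are congruent, and $k = q$ or $k = q(d+1)$.

The unit ball has $d+1 \ge 8$ eigenvalues up to $j_1^2$, and at least $\dim\Hh_2 = \tfrac12(d+2)(d-1) \ge 8(d+1)$ eigenvalues up to $j_2^2$. Since $e^2 < 8$, Lemma~\ref{l:elementary}(i) gives
\[
\V_8^* \le j_1^d < 8\,j_0^d, \qquad \V_{8(d+1)}^* \le j_2^d < 8\,j_1^d .
\]
By~\eqref{e:subfamily}, there cannot be eight balls of either kind.

\emph{Part (c).} Suppose that a minimizer of $\lambda_{d+2}$ splits into two pieces. Then $\V_{d+2}^* = \V_{k_1}^* + \V_{k_2}^*$ with $k_1 + k_2 = d+2$ and $1 \le k_1 \le k_2$, so that $k_2 \ge d/2$. The Faber--Krahn inequality gives $\V_{k_1}^* \ge \V_1^* = j_0^d$. With Lemma~\ref{l:heat} we obtain
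\[
\V_{d+2}^* \ge (1 - o(1))\bigl(j_0^d + j_1^d\bigr).
\]
For large $d$ this contradicts Theorem~\ref{t:Competitor}.
\end{proof}

\end{document}
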